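\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Ht}{\widetilde H}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\sD}{\mathsf D}
\newcommand{\fh}{\mathfrak h}

\title[Theta positivity and the Loehr--Warrington formula]{The failure of Theta positivity and an extension of the Loehr--Warrington formula}
\author{Claude}
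\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of D'Adderio, Iraci and Vanden Wyngaerd that $\Theta_{s_\mu}\nabla e_n$ is Schur positive. We compute its constant term in $q,t$ for all $\mu$ and $n$, and determine the shapes $\mu$ for which a negative coefficient occurs there. Schur positivity fails already for $\Theta_{e_3}^3\nabla e_3$, and it fails for the super nabla operator applied to $e_n$ for every $n\ge12$. In the positive direction, we give a combinatorial formula for $\Theta_{e_k}\nabla s_\lambda$, for all $k$ and $\lambda$, as a sum over $P$-tableaux filled with antichains. It contains both the Loehr--Warrington formula and the valley version of the Delta theorem.
\end{abstract}

\maketitle

\section{Introduction}
We study how much of the positivity of the operator $\nabla$ survives composition with Theta operators. We begin with the background on Macdonald polynomials, the Loehr--Warrington formula and the Theta positivity conjecture.

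\subsection{Macdonald polynomials}
Haiman proved that the modified Macdonald polynomials $\Ht_\mu[X;q,t]$ are Schur positive by realizing them as the characters of fibers of the Procesi bundle $\mathcal P$ on the Hilbert scheme of $n$ points in the plane \cite{Hai01}. Operators that are diagonal in this basis show a similar positivity, which Bergeron, Garsia, Haiman and Tesler predicted in a series of conjectures \cite{BGHT99}. The basic example is $\nabla e_n$. It is the character of the diagonal coinvariant ring, and also of $H^0(Z_n,\mathcal P)$, where $Z_n$ is the punctual Hilbert scheme; the higher cohomology vanishes \cite{Hai02}. The shuffle theorem \cite{CM18} expresses it as a sum over labeled Dyck paths.

\subsection{The Loehr--Warrington formula}
The shuffle theorem has two major extensions. The first replaces $e_n$ by any Schur function. Loehr and Warrington \cite{LW08} conjectured that $\nabla s_\lambda$ is, up to a sign, a sum over nested labeled Dyck paths. This was proved by Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS21}. Kim and Oh \cite{KO24} found a second proof, using Macdonald piece polynomials. They rewrite the sum in terms of $P$-tableaux and express it as a determinant in two families of operators. That determinant is the starting point of our positive result.

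\subsection{Theta operators}
The second extension is the Delta conjecture of Haglund, Remmel and Wilson \cite{HRW18}. Its rise version was proved in \cite{DM22,BHMPS23}, and its valley version in \cite{BGLQZ26}. D'Adderio, Iraci and Vanden Wyngaerd \cite{DIV21} introduced operators $\Theta_f$, one for each symmetric function $f$, and showed that the symmetric function of the Delta conjecture is
\[
\Delta'_{e_{n-1}}e_{n+k}=\Theta_{e_k}\nabla e_n .
\]
Products of two Theta operators conjecturally describe coinvariants with two sets of commuting and two sets of anticommuting variables. Their constant terms were identified with fermionic coinvariants in \cite{IRR23}, and their combinatorics is treated in \cite{DIIP26,II26,BGLQZ26}. Longer products have positive formulas at $t=1$ \cite{DILRV23,IR24}. The positivity conjectures of \cite{DIV21} include the following.

\begin{conj}\label{conj}
For every partition $\mu$ and every $n\ge1$, the Schur coefficients of $\Theta_{s_\mu}\nabla e_n$ lie in $\mathbb N[q,t]$.
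\end{conj}

A related positivity question concerns the \emph{super nabla operator} $\nabla_*\Ht_\mu=\Ht_\mu[X]\Ht_\mu[Y]$ of Bergeron, Haglund, Iraci and Romero \cite{BHIR23}. The coefficients of the hook Schur functions of $Y$ in $\nabla_*e_n$ are the Schur positive functions $\Delta'_{e_k}e_n$, so one expects all of $\nabla_*e_n$ to be Schur positive. One may also ask whether the two extensions of the shuffle theorem can be made at once.

\begin{problem}\label{prob}
Find a combinatorial formula for $\Theta_{e_k}\nabla s_\lambda$.
\end{problem}

\subsection{Main results}
Let $d(\kappa)$ be the side of the Durfee square of a partition $\kappa$. For $d=d(\kappa)$ and $0\le j\le\kappa_d-d$, put
\[
\kappa^{(j)}=(\kappa_1-j,\dots,\kappa_d-j,\underbrace{d,\dots,d}_{j},\kappa_{d+1},\kappa_{d+2},\dots).
\]
We write $F|_0$ for the result of setting $t=0$ and then $q=0$ in $F$. For a polynomial in $q,t$ this is the constant term. Our first theorem disproves Conjecture~\ref{conj}.

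\begin{thm}\label{thm:neg}
Let $n\geq1$.
\begin{enumerate}[(a)]
\item For a homogeneous symmetric function $f$ with rational coefficients and a partition $\kappa\vdash n+\deg f$ with $d=d(\kappa)$, we have
\[
\langle\Theta_f\nabla e_n,s_\kappa\rangle\big|_0=\sum_{j=0}^{\kappa_d-d}(-1)^{dj}\,\langle fh_n,s_{\kappa^{(j)}}\rangle .
\]
\item Suppose that $d=d(\mu)\ge3$ is odd and $n\ge\mu_1-\mu_2+d-\mu_{d+1}$. Then $\Theta_{s_\mu}\nabla e_n|_0$ has a Schur coefficient equal to $-1$. If $d(\mu)$ is even or equal to $1$, then $\Theta_{s_\mu}\nabla e_n|_0$ is Schur positive for every $n$.
\item We have $\langle\Theta_{e_3}^3\nabla e_3,s_{444}\rangle|_0=-1$.
\item For $n\ge12$, the coefficient of $s_{(n-8,4,4)}[X]\,s_{(4,4,4,1^{n-12})}[Y]$ in $\nabla_*e_n|_{t=0}$ is $-q+O(q^2)$.
\end{enumerate}
\end{thm}

Part (c) shows that a product of three operators $\Theta_{e_k}$ applied to $\nabla e_n$ need not be the character of any bigraded module, nor a positive sum of LLT polynomials. Part (d) shows that Haiman's vanishing theorem on $Z_n$ does not extend from $\mathcal P$ to its endomorphism bundle.

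\begin{corollary}\label{cor}
For every $n\ge12$ there is an odd $i$ with $H^i(Z_n,\mathcal P^\vee\otimes\mathcal P)\ne0$.
\end{corollary}

\begin{example}
Part (a) gives
\begin{align*}
\Theta_{s_{333}}\nabla e_3\big|_0&=s_{633}+s_{5331}+s_{4332}+s_{3333}-s_{444},\\
\Theta_{s_{3332}}\nabla e_1\big|_0&=s_{4332}+s_{3333}+s_{33321}-s_{444}.
\end{align*}
In the second line the monomial $x_1^4x_2^4x_3^4$ has coefficient $-1$. Thus $\Theta_{s_\mu}\nabla e_n$ need not even be monomial positive.
\end{example}

Our second theorem solves Problem~\ref{prob}. The set $\mathcal S_k(\lambda)$ and the statistics are defined in Section~\ref{sec:LW}. An element of $\mathcal S_k(\lambda)$ is a Loehr--Warrington tableau in which each entry has been enlarged to an antichain, using $k$ extra letters in total.

\begin{thm}\label{thm:pos}
For every nonempty partition $\lambda$ and every $k\ge0$,
\[
\Theta_{e_k}\nabla s_\lambda=(-q)^{\adj(\lambda)}\sum_{S\in\mathcal S_k(\lambda)}q^{\dinv(S)}t^{\area(S)}x^S .
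\]
In particular $(-1)^{\adj(\lambda)}\Theta_{e_k}\nabla s_\lambda$ is monomial positive.
\end{thm}

The case $k=0$ is the Loehr--Warrington formula, which we use in the proof. The case $\lambda=(1^n)$ is the valley Delta theorem (Remark~\ref{rmk:valley}), which we do not use. As far as we know, no formula was available for general $k$ and $\lambda$. We do not prove that the sum in Theorem~\ref{thm:pos} is Schur positive.

\subsection{Organization}
Section~\ref{sec:prelim} collects the identities that we quote. In Section~\ref{sec:neg} we prove Theorem~\ref{thm:neg} and Corollary~\ref{cor}. In Section~\ref{sec:LW} we recall the determinant of Kim and Oh and introduce antichain tableaux. Theorem~\ref{thm:pos} is proved in Section~\ref{sec:pos}, and Section~\ref{sec:future} lists open questions.

\section{Preliminaries}\label{sec:prelim}
We use the notation of \cite{Mac95,Hag08}. Brackets denote plethystic substitution, $\langle-,-\rangle$ is the Hall inner product, and $f^\perp$ is adjoint to multiplication by $f$. Put
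\[
M=(1-q)(1-t),\qquad f^*=f[X/M],\qquad (x;q)_m=\prod_{i=0}^{m-1}(1-q^ix).
\]
The cell $c=(i,j)$ of a partition $\mu$ has weight $\chi_c=t^{i-1}q^{j-1}$, arm $a_c$ and leg $l_c$. Define
\[
B_\mu=\sum_{c\in\mu}\chi_c,\quad T_\mu=\prod_{c\in\mu}\chi_c,\quad
\Pi_\mu=\prod_{c\ne(1,1)}(1-\chi_c),\quad
w_\mu=\prod_{c\in\mu}(q^{a_c}-t^{l_c+1})(t^{l_c}-q^{a_c+1}).
\]
The operators $\nabla$, $\bPi$ and $\Delta_v$ multiply $\Ht_\mu$ by $T_\mu$, $\Pi_\mu$ and $\prod_{c\in\mu}(1-v\chi_c)$, respectively. For $F$ homogeneous of positive degree,
\[
\Theta_fF=\bPi\bigl(f^*\cdot\bPi^{-1}F\bigr).
\]
Thus $\Theta_{fg}=\Theta_f\Theta_g$. We need four known facts.

First, the $\Ht_\mu$ have Schur coefficients in $\mathbb Z[q,t]$. The $\Ht_\mu[X;q,0]$ are modified Hall--Littlewood polynomials and form a basis over $\mathbb Q(q)$ \cite{Mac95,Hag08}.

Second, the operator
\begin{equation}\label{eq:D0}
D_0F=[z^0]\;F[X+M/z]\sum_{i\ge0}(-z)^ie_i\qquad\text{satisfies}\qquad D_0\Ht_\mu=(1-MB_\mu)\Ht_\mu
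\end{equation}
by \cite{GHT99}. Its matrix in the Schur basis has entries in $\mathbb Z[q,t]$.

Third, we have the expansions \cite[Chapter 2]{Hag08}
\begin{equation}\label{eq:cauchy}
e_n\Bigl[\frac{XY}{M}\Bigr]=\sum_{\mu\vdash n}\frac{\Ht_\mu[X]\Ht_\mu[Y]}{w_\mu},\qquad
e_n=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\Ht_\mu .
\end{equation}

Fourth, the five-term relation of Garsia and Mellit \cite{GM19} (see also \cite{DR23}) is the operator identity
\[
\Delta_v\,e_k^*\,\Delta_v^{-1}=\sum_{j=0}^k(-v)^j\,e_{k-j}^*\,\nabla\,e_j^*\,\nabla^{-1}.
\]
In positive degree, $\Delta_v/(1-v)$ becomes $\bPi$ at $v=1$. So with $E(z)=\sum_kz^ke_k^*$ and $F$ homogeneous of positive degree,
\begin{equation}\label{eq:five}
\sum_{k\ge0}z^k\,\Theta_{e_k}\nabla F=E(z)\cdot\nabla\bigl(E(-z)F\bigr).
\end{equation}

\section{Proof of Theorem~\ref{thm:neg}}\label{sec:neg}
The idea is that at $t=0$ the operator $\bPi$ is a function of $D_0$. At $q=t=0$ the operator $D_0$ moves one cell from each leg to each arm along the diagonal, with one sign for each diagonal cell.

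\subsection{Technical lemmas}
Let $R\subset\mathbb Q(q,t)$ be the ring of functions $F$ with no pole along $t=0$, such that $F(q,0)$ has no pole at $q=0$. The map $F\mapsto F|_0$ is a ring homomorphism $R\to\mathbb Q$. We apply it to operators through their matrices in the Schur basis. Write
\[
D=D_0|_{t=0},\qquad \sD=D_0|_0=\sum_{i\ge0}(-1)^ie_i\,h_i^\perp .
\]

\begin{lem}\label{lem:Pi}
In each positive degree, the matrices of $\bPi$ and $\bPi^{-1}$ have entries in $R$, and over $\mathbb Q[[q]]$ we have
\begin{equation}\label{eq:Pi}
\bPi|_{t=0}=\prod_{i\ge1}(1-q^i)\prod_{i\ge0}(1-q^iD)^{-1}.
\end{equation}
In particular $\bPi|_0=(1-\sD)^{-1}$.
\end{lem}

\begin{proof}
The matrix expressing the $\Ht_\mu$ in Schur functions is polynomial, and its determinant does not vanish identically at $t=0$. Also $\Pi_\mu|_{t=0}=(q;q)_{\mu_1-1}\neq0$. Hence $\bPi^{\pm1}$ have no pole along $t=0$, and $\bPi|_{t=0}$ multiplies $\Ht_\mu[X;q,0]$ by $(q;q)_{\mu_1-1}$.

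By \eqref{eq:D0}, the operator $D$ multiplies the same vector by $1-(1-q)(1+q+\dots+q^{\mu_1-1})=q^{\mu_1}$. Since $\mu_1\ge1$, the determinant $\prod_\mu(1-q^{i+\mu_1})$ of $1-q^iD$ is a unit of $\mathbb Q[[q]]$ for every $i\ge0$. So the right side of \eqref{eq:Pi} converges to an invertible matrix over $\mathbb Q[[q]]$. It multiplies $\Ht_\mu[X;q,0]$ by
\[
\frac{(q;q)_\infty}{(q^{\mu_1};q)_\infty}=(q;q)_{\mu_1-1}.
\]
This proves \eqref{eq:Pi}. It follows that the entries of $\bPi^{\pm1}|_{t=0}$ have no pole at $q=0$.
\end{proof}

\begin{lem}\label{lem:shift}
Let $\rho$ be a nonempty partition and $d=d(\rho)$. If $\rho_{d+1}<d$, then $\sD s_\rho=0$. If $\rho_{d+1}=d$, then
\[
\sD s_\rho=(-1)^ds_{\rho^\uparrow},\qquad\text{where}\quad\rho^\uparrow=(\rho_1+1,\dots,\rho_d+1,\rho_{d+2},\rho_{d+3},\dots).
\]
\end{lem}

\begin{proof}
The operator $\omega\sD\omega=\sum_i(-1)^ih_ie_i^\perp$ is a Bernstein operator \cite[I.5, Example 29]{Mac95}. It sends $s_\nu$ to the Jacobi--Trudi determinant $s_{(0,\nu_1,\nu_2,\dots)}$. Take $\nu=\rho'$ and move the first row of the determinant past the next $d$ rows. This gives
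\[
s_{(0,\nu_1,\nu_2,\dots)}=(-1)^d\,s_{(\nu_1-1,\dots,\nu_d-1,\,d,\,\nu_{d+1},\dots)} .
\]
If $\nu_d=d$, that is, if $\rho_{d+1}<d$, two rows of the determinant coincide. Otherwise the index on the right is a partition, and its conjugate is $\rho^\uparrow$.
\end{proof}

Note that $d(\rho^\uparrow)=d(\rho)$, and that $\sD$ is nilpotent in each positive degree.

\subsection{Proof of Theorem~\ref{thm:neg} (a), (b) and (c)}
By the shuffle theorem, $\nabla e_n$ is a polynomial in $q,t$ with constant term $h_n$. Lemma~\ref{lem:shift} gives $\sD h_n=0$. The Schur coefficients of $f^*$ lie in $R$, and $f^*|_0=f$. Hence Lemma~\ref{lem:Pi} yields
\begin{equation}\label{eq:const}
\Theta_f\nabla e_n\big|_0=(1-\sD)^{-1}\bigl(f\cdot(1-\sD)h_n\bigr)=\sum_{j\ge0}\sD^j(fh_n).
\end{equation}
By Lemma~\ref{lem:shift}, $s_\kappa$ occurs in $\sD^js_\rho$ exactly when $j\le\kappa_d-d$ and $\rho=\kappa^{(j)}$, where $d=d(\kappa)$. Its coefficient is then $(-1)^{dj}$. This proves (a).

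For (b), recall that $\langle s_\mu h_n,s_\rho\rangle$ is $1$ if $\rho/\mu$ is a horizontal strip of size $n$, and $0$ otherwise. Suppose that $d=d(\mu)\ge3$ is odd and that $n\ge n_0=\mu_1-\mu_2+d-\mu_{d+1}$. Put
\[
\rho=(\mu_1+n-n_0,\ \mu_1,\ \mu_3,\dots,\mu_d,\ d,\ \mu_{d+2},\mu_{d+3},\dots),\qquad\kappa=\rho^\uparrow .
\]
Then $d(\kappa)=d$, and $\kappa^{(1)}/\mu=\rho/\mu$ is a horizontal strip of size $n$. The second row of $\kappa^{(0)}$ has length $\mu_1+1$, so $\kappa^{(0)}/\mu$ is not a horizontal strip. For $j\ge2$ the $d$-th row of $\kappa^{(j)}$ has length $\mu_d+1-j$, so $\kappa^{(j)}\not\supseteq\mu$. By (a), the coefficient of $s_\kappa$ is $(-1)^d=-1$.

Now let $s_\rho$ be any term of $s_\mu h_n$, so that $d(\rho)$ is $d$ or $d+1$, where $d=d(\mu)$. If $d(\rho)$ is even, then $\sum_j\sD^js_\rho$ is Schur positive by Lemma~\ref{lem:shift}. If $d$ is even and $d(\rho)=d+1$, then $\rho_{d+2}\le\mu_{d+1}\le d$, so $\sD s_\rho=0$. This settles the case of even $d$. If $\mu=(a,1^b)$ is a hook, the terms with $d(\rho)=1$ add up to
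\[
s_{(a+n-1,1^{b+1})}+s_{(a+n,1^b)}=(1-\sD)\,s_{(a+n-1,1^{b+1})}.
\]
They contribute the single Schur function $s_{(a+n-1,1^{b+1})}$ to \eqref{eq:const}, and all other terms have $d(\rho)=2$. This proves (b).

For (c), take $f=e_3^3$, $n=3$ and $\kappa=(4,4,4)$ in (a). The coefficient is
\[
\langle e_3^3h_3,s_{444}\rangle-\langle e_3^3h_3,s_{3333}\rangle=\langle e_3^3,s_{441}\rangle-\langle e_3^3,s_{333}\rangle=0-1,
\]
because $e_3^3$ contains only shapes with at most three columns, and contains $s_{333}$ once.\qed

\begin{rmk}
The same sign can be seen in degree $6$. Let $\Delta_{e_1}=(1-D_0)/M$. By \eqref{eq:const},
\[
\Delta_{e_1}^2\Theta_{s_{221}}e_1\big|_0=(1-\sD)(s_{221}e_1)=s_{321}+s_{222}+s_{2211}-s_{33}.
\]
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:neg} (d) and Corollary~\ref{cor}}
Let operators act on the alphabet $X$. By \eqref{eq:D0}, \eqref{eq:cauchy} and the dual Cauchy identity,
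\begin{equation}\label{eq:super}
\nabla_*e_n=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\Ht_\mu[X]\Ht_\mu[Y]
=\sum_{\rho\vdash n}s_{\rho'}[Y]\cdot(1-D_0)\,\bPi\,s_\rho^* .
\end{equation}
Set $t=0$ and work modulo $q^2$. By \eqref{eq:Pi},
\[
(1-D)\,\bPi|_{t=0}=\prod_{i\ge1}(1-q^i)(1-q^iD)^{-1}\equiv1+q(\sD-1).
\]
Expanding in power sums gives $s_\rho[X/(1-q)]\equiv s_\rho+q\,p_1p_1^\perp s_\rho$. So the coefficient of $s_{\rho'}[Y]$ in $\nabla_*e_n|_{t=0}$ is congruent to
\[
s_\rho+q\,\bigl(p_1p_1^\perp-1+\sD\bigr)s_\rho .
\]
Take $\rho=(n-9,3,3,3)$, so that $\rho'=(4,4,4,1^{n-12})$ and $\sD s_\rho=-s_{(n-8,4,4)}$. Every shape in $p_1p_1^\perp s_\rho$ has at least four rows. Hence the coefficient of $s_{(n-8,4,4)}$ is congruent to $-q$, which proves (d).

For the corollary, let $V$ be a torus-equivariant vector bundle on the Hilbert scheme, with fiber $V_\mu$ at the fixed point $\mu$. Haiman's localization formula \cite[Section 3]{Hai02} reads
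\[
\sum_i(-1)^i\operatorname{ch}H^i(Z_n,V)=\sum_{\mu\vdash n}\frac{T_\mu MB_\mu\Pi_\mu}{w_\mu}\operatorname{ch}V_\mu .
\]
The fibers $\mathcal P_\mu$ and $\mathcal P^\vee_\mu$ have Frobenius characters $\Ht_\mu$ and $\Ht_\mu[X;q^{-1},t^{-1}]=T_\mu^{-1}\omega\Ht_\mu$. By \eqref{eq:super}, the $\mathfrak S_n\times\mathfrak S_n$-equivariant Euler characteristic of $\mathcal P^\vee\otimes\mathcal P$ on $Z_n$ is therefore $\omega_X\nabla_*e_n$. By (d) it has a negative coefficient, so some odd cohomology group is nonzero.\qed

\section{Loehr--Warrington formula with antichains}\label{sec:LW}
\subsection{The Loehr--Warrington formula}
A \emph{letter} is a pair $(a,b)\in\mathbb Z_{\ge0}\times\mathbb Z_{\ge1}$, with \emph{level} $a$ and \emph{label} $b$. Following \cite{KO24}, we order letters by
\[
(a,b)\prec(a',b')\iff a'>a+1,\quad\text{or}\quad a'=a+1\text{ and }b\ge b'.
\]
We also write
\[
(a,b)\to(a',b')\iff a'=a\text{ and }b>b',\quad\text{or}\quad a'=a+1\text{ and }b<b'.
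\]
Two distinct letters $u,v$ are incomparable exactly when $u\to v$ or $v\to u$.

Fix a nonempty partition $\lambda$ with $r$ parts. Put $s=d(\lambda)$, $N=r+\lambda_1$, and $\adj(\lambda)=\sum_{i=1}^s(\lambda_i-i)$. Let $v_1\le\dots\le v_N$ be the increasing rearrangement of
\[
(\lambda_1+r-1,\ \lambda_2+r-2,\ \dots,\ \lambda_r,\ r,\ r+1,\ \dots,\ N-1).
\]
Draw $N$ columns with their tops aligned, the $j$-th of height $v_j-j+1$. Let $\mathcal T(\lambda)$ be the set of fillings $T$ of this diagram by letters such that:
\begin{itemize}
\item each column increases from bottom to top in the order $\prec$;
\item if $u$ is immediately to the left of $u'$ in a row, then $u'\not\prec u$;
\item for $j>r-s$, the bottom entry of column $j$, if there is one, has level $0$ when $v_j=v_{j+1}$ and positive level otherwise.\footnote{The two alternatives are interchanged in the displayed definition of $\mathcal T(\lambda)$ in the arXiv version of \cite{KO24}. We follow the Jacobi--Trudi formula and the figure given there.}
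\end{itemize}
Let $\dinv(T)$ be the number of pairs of cells $c,c'$, with $c$ in a column to the left of $c'$, such that $T(c)\to T(c')$.

\subsection{The Jacobi--Trudi type formula}
Take a variable $y_u$ for each letter $u$, and write $y^A=\prod_{u\in A}y_u$ for a multiset $A$. Besides the usual product, we use the product
\[
y^A*y^B=q^{\,d(A,B)}\,y^Ay^B,\qquad d(A,B)=\#\{(u,v)\in A\times B:u\to v\}.
\]
It is associative because $d$ is biadditive. Let $\fh_m$ be the sum of $y^C$ over all chains $C=\{u_1\prec\dots\prec u_m\}$, and let $\hat\fh_m$ be the sum over the chains with no letter of level $0$. Both equal $1$ for $m=0$ and vanish for $m<0$. The operators of \cite{KO24} are the left $*$-multiplications by these series. Define an $N\times N$ matrix $W$ and its determinant by
\[
W_{ij}=\begin{cases}\fh_{\lambda_{r+1-j}+j-i}&j\le r,\\ \hat\fh_{j-i}&j>r,\end{cases}
\qquad
\det W=\sum_{\pi\in\mathfrak S_N}\sgn(\pi)\,W_{\pi(1),1}*\dots*W_{\pi(N),N}.
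\]
Finally, let $\tau$ be the substitution $y_{(a,b)}\mapsto t^ax_b$.

\begin{thm}[{\cite[Sections 1 and 4]{KO24}}]\label{thm:KO}\leavevmode
\begin{enumerate}[(a)]
\item The series $\fh_m$ commute with one another under $*$.
\item $\det W=(-q)^{\adj(\lambda)}\sum_{T\in\mathcal T(\lambda)}q^{\dinv(T)}y^T$.
\item $\tau(\det W)=\nabla s_\lambda$.
\end{enumerate}
\end{thm}

Given (b), part (c) is the Loehr--Warrington formula, first proved in \cite{BHMPS21}.

\subsection{Antichain tableaux}
A nonempty antichain of letters contains a unique letter $v$ with $u\to v$ for all its other letters $u$. We call $v$ its \emph{leader}. Order the cells of the diagram by columns from left to right, and upward within each column.

\begin{definition}
An \emph{antichain tableau} $S$ assigns a nonempty antichain $S(c)$ to each cell $c$, so that the leaders form a tableau $T\in\mathcal T(\lambda)$. Let $\mathcal S_k(\lambda)$ be the set of those with $|\lambda|+k$ letters in total. Define
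\[
\dinv(S)=\#\{(c,u,c'):\ c<c',\ u\in S(c),\ u\to T(c')\}.
\]
Let $\area(S)$ be the sum of the levels of all letters of $S$, and $x^S$ the product of $x_b$ over their labels $b$.
\end{definition}

Entries in one column of $T$ are comparable. So the triples in which $u$ is a leader contribute exactly $\dinv(T)$.

\begin{example}
For $\lambda=(1)$, an antichain tableau is a set of letters of level $0$. Theorem~\ref{thm:pos} then says that $\Theta_{e_k}e_1=e_{k+1}$.

For $\lambda=(2)$, the leaders are $(1,b')$ and $(0,b)$, from left to right, with $b<b'$. Take $k=1$. An extra letter $(0,c)$ may join the left cell if $c<b'$, and the right cell if $c>b$. It adds $1$ to $\dinv$ only when it joins the left cell and $b<c<b'$. An extra letter $(1,c)$ may join the left cell if $c>b'$. Summing gives
\[
\Theta_{e_1}\nabla s_2=-qt\,\bigl(m_{21}+(3+q+t)\,m_{111}\bigr).
\]
\end{example}

\section{Proof of Theorem~\ref{thm:pos}}\label{sec:pos}
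By \eqref{eq:five}, we must compute $\nabla(E(-z)s_\lambda)$. We first show that multiplication inside $\nabla$ corresponds to left $*$-multiplication of $\det W$. We then compute the series that corresponds to $E(z)$.

It suffices to work with variables $x_1,\dots,x_\ell$ for an arbitrary $\ell$, so we discard all letters with label greater than $\ell$. Identify the letter $(a,b)$ with the integer $a\ell+\ell-b\ge0$. Then
\[
u\prec v\iff v-u\ge\ell,\qquad\qquad u\to v\iff0<v-u<\ell .
\]
Let $\mathbb K=\mathbb Q(q)[[t]]$, and let $\mathcal A$ be the space of series of bounded degree in $y_0,y_1,\dots$ over $\mathbb K$. The map $\tau:\mathcal A\to\mathbb K[x_1,\dots,x_\ell]$ is $\mathbb K$-linear, and it is multiplicative for the usual product.

\subsection{A twisted trace}
Let $\sigma$ be the substitution $y_u\mapsto y_{u+\ell}$. It respects $*$, and $\hat\fh_m=\sigma(\fh_m)$. The next lemma is a version of the cycling rule of \cite{KLO22,KO24}.

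\begin{lem}\label{lem:cyc}
If $F,G\in\mathcal A$ and $G$ is homogeneous of degree $m$, then $\tau(F*\sigma(G))=t^m\,\tau(G*F)$.
\end{lem}

\begin{proof}
We have $u\to v+\ell$ if and only if $v\to u$. Hence $d(A,B+\ell)=d(B,A)$ for all multisets $A,B$. Moreover $\tau(y_{v+\ell})=t\,\tau(y_v)$.
\end{proof}

Put $Z=X/(1-t)$. The functions $h_m[Z]$, $m\geq1$, freely generate the ring of symmetric functions over $\mathbb K$. By Theorem~\ref{thm:KO}~(a), there is a $\mathbb K$-algebra homomorphism $\Psi$ from this ring to $(\mathcal A,*)$ with $\Psi(h_m[Z])=\fh_m$.

\begin{proposition}\label{prop:key}
For every symmetric function $f$ over $\mathbb K$, we have $\tau\bigl(\Psi(f)*\det W\bigr)=\nabla(fs_\lambda)$.
\end{proposition}

\begin{proof}
Each term of $\det W$ has the form $\pm A*\sigma(B)$, where $A$ and $B$ are $*$-products of $\fh_m$'s. Let $m$ be the degree of $B$. By Lemma~\ref{lem:cyc} and the commutativity of the image of $\Psi$,
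\[
\tau\bigl(\Psi(f)*A*\sigma(B)\bigr)=t^m\,\tau\bigl(B*\Psi(f)*A\bigr)=\tau\bigl(\Psi(f)*A*t^mB\bigr).
\]
So we may replace every $\hat\fh_j$ in $W$ by $t^j\fh_j=\Psi(h_j[tZ])$. That is,
\[
\tau(\Psi(f)*\det W)=\tau\Psi(f\det W'),\qquad
W'_{ij}=\begin{cases}h_{\lambda_{r+1-j}+j-i}[Z]&j\le r,\\ h_{j-i}[tZ]&j>r.\end{cases}
\]
Multiply $W'$ on the left by the unitriangular matrix $(h_{j-i}[-tZ])_{1\le i,j\le N}$. For $j>r$, column $j$ becomes the $j$-th unit vector. For $j\le r$ we have $\lambda_{r+1-j}+j\le N$ and $Z-tZ=X$, so the $(i,j)$ entry becomes $h_{\lambda_{r+1-j}+j-i}[X]$. By the Jacobi--Trudi formula, $\det W'=s_\lambda$. Therefore
\begin{equation}\label{eq:key}
\tau\bigl(\Psi(f)*\det W\bigr)=\tau\Psi(fs_\lambda).
\end{equation}
With $f=1$, Theorem~\ref{thm:KO}~(c) gives $\tau\Psi(s_\lambda)=\nabla s_\lambda$ for every $\lambda$. Thus $\tau\Psi=\nabla$ by linearity, and the proposition follows from \eqref{eq:key}.
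\end{proof}

The identity $\tau\Psi=\nabla$ is a form of the nabla formula of Carlsson and Mellit \cite{CM20}. What we need is the stronger statement that $\det W$ can stand in for $\Psi(s_\lambda)$ as the right-hand factor.

\subsection{The image of $E(z)$}
Put $\mathbf e(x)=\sum_{m\ge0}x^m/(q;q)_m$, so that $\mathbf e(qx)=(1-x)\,\mathbf e(x)$. Using the usual product, define
\[
G(z)=\prod_{u\ge0}\mathbf e(zy_u).
\]
The next lemma is close to the plethystic relation between chromatic quasisymmetric functions and LLT polynomials in \cite{CM18}.

\begin{lem}\label{lem:G}
We have $\Psi(E(z))=G(z)$ and $\tau(G(z))=E(-z)^{-1}$.
\end{lem}

\begin{proof}
Since $\tau(\sum_uy_u)=X/(1-t)$ plethystically, $\tau(G(z))=\sum_kz^kh_k^*=E(-z)^{-1}$.

For the first claim, note that $E(qz)=E(z)\sum_m(-z)^mh_m[Z]$. Hence $\Psi(E(z))$ solves
\begin{equation}\label{eq:qdiff}
\Gamma(qz)=\Gamma(z)*\sum_{m\ge0}(-z)^m\fh_m,\qquad\Gamma(0)=1.
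\end{equation}
This equation determines the coefficients of $\Gamma$ recursively, so it is enough to show that $G$ solves it too.

Fix a monomial $\prod_uy_u^{n_u}$, and put $N_p=\sum_{u\le p}n_u$, with $N_p=0$ for $p<0$. Take the coefficient of this monomial in \eqref{eq:qdiff} for $\Gamma=G$, and multiply by $\prod_u(q;q)_{n_u}$. The left side gives $q^{\sum_u n_u}$. No two letters of a chain are related by $\to$, so the right side gives
\[
\sum_{C}\ \prod_{p\in C}(q^{n_p}-1)\,q^{\,n_{p-1}+\dots+n_{p-\ell+1}}=\sum_{C}\ \prod_{p\in C}\frac{q^{N_p}-q^{N_{p-1}}}{q^{N_{p-\ell}}},
\]
summed over all finite chains $C$. Let $\zeta_p$ be the same sum over chains contained in $[0,p]$, with $\zeta_p=1$ for $p<0$. Separating the chains that contain $p$ gives
\[
\zeta_p=\zeta_{p-1}+\zeta_{p-\ell}\,\frac{q^{N_p}-q^{N_{p-1}}}{q^{N_{p-\ell}}}.
\]
By induction $\zeta_p=q^{N_p}$. For large $p$ this is $q^{\sum_u n_u}$, as required.
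\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}
For $T\in\mathcal T(\lambda)$ and a letter $u$, let $w_T(u)$ be the number of cells $c$ with $u\to T(c)$. By the definition of $*$,
\[
G(-z)*y^T=y^T\prod_{u}\mathbf e\bigl(-zq^{w_T(u)}y_u\bigr)=G(-z)\cdot y^T\prod_u\ \prod_{j=0}^{w_T(u)-1}(1+zq^jy_u).
\]
By Proposition~\ref{prop:key} and Lemma~\ref{lem:G}, we have $\nabla(E(-z)s_\lambda)=\tau(G(-z)*\det W)$ and $E(z)\,\tau(G(-z))=1$. Combining these with \eqref{eq:five} and Theorem~\ref{thm:KO}~(b), we obtain
\begin{equation}\label{eq:product}
\sum_{k\ge0}z^k\,\Theta_{e_k}\nabla s_\lambda=(-q)^{\adj(\lambda)}\sum_{T\in\mathcal T(\lambda)}q^{\dinv(T)}\,\tau\Bigl(y^T\prod_u\prod_{j=0}^{w_T(u)-1}(1+zq^jy_u)\Bigr).
\end{equation}

It remains to expand the product. For a fixed $u$, match the factors $1+zq^jy_u$ with the cells $c$ such that $u\to T(c)$, letting $j$ be the number of such cells $c'>c$. Choosing the term $zq^jy_u$ means placing $u$ in the cell $c$. The letters available to $c$ are those with $T(c)-\ell<u<T(c)$. Any set of them forms, together with $T(c)$, an antichain with leader $T(c)$, and every such antichain arises once. So the terms of the expansion are the antichain tableaux $S$ with leaders $T$. The power of $z$ is the number of extra letters, and the chosen exponents $j$ add up to $\dinv(S)-\dinv(T)$. Taking the coefficient of $z^k$ in \eqref{eq:product} completes the proof.\qed

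\begin{rmk}\label{rmk:valley}
Let $\lambda=(1^n)$. Reading the single row of $T$ from right to left gives a word $u_1\cdots u_n$ with $u_1<\ell$ and $u_{i+1}<u_i+\ell$. These words are the labeled Dyck paths, and their descents are the contractible valleys of \cite{HRW18}. A path with $k$ decorated valleys arises uniquely from such a word by inserting a decreasing run of decorated letters after each $u_i$. A letter $u$ may follow $u_i$ when $u<u_i$ and $u_{i+1}<u+\ell$, where $u_{n+1}=-\infty$. It then adds $\#\{j\le i:u\to u_j\}-1$ to the valley dinv.

The word does not begin with a letter $\ge u+\ell$, and such a letter never follows a letter $\le u$. So the permitted places for $u$ come one after each $u_j$ with $u\to u_j$, at the end of the possibly empty run of letters $\ge u+\ell$ that follows it. Their contributions are $0,1,\dots,w_T(u)-1$. Hence the right side of \eqref{eq:product} is the valley side of the Delta conjecture. In this case the product form is the schedule formula of Haglund and Sergel \cite{HS21}.
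\end{rmk}

\section{Future Direction}\label{sec:future}
The results above leave several questions open.
\begin{itemize}
\item Is $(-1)^{\adj(\lambda)}\Theta_{e_k}\nabla s_\lambda$ Schur positive? Theorem~\ref{thm:pos} gives only monomial positivity.
\item For which $\mu$ is $\Theta_{s_\mu}\nabla e_n$ Schur positive for all $n$? Theorem~\ref{thm:neg} excludes odd Durfee sizes $d\ge3$. For even $d\ge4$, a negative term would have to appear in higher order in $q,t$. It is natural to guess that the answer is the set of $\mu$ not containing $(3,3,3)$.
\item Products of three or more operators $\Theta_{e_k}$ applied to $\nabla e_n$ may still be monomial positive. By Theorem~\ref{thm:neg}~(c), a formula for them cannot be a positive sum of LLT polynomials. Is there one that extends the tree formulas of \cite{DILRV23,IR24}?
\end{itemize}

\begin{thebibliography}{BHMPS23}
\bibitem[BGLQZ26]{BGLQZ26} H. Bai, F. Gu, Z. Lin, D. Qiu and M. Zhang, \emph{A proof of the Theta conjecture}, arXiv:2611.12451.
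\bibitem[BGHT99]{BGHT99} F. Bergeron, A. M. Garsia, M. Haiman and G. Tesler, \emph{Identities and positivity conjectures for some remarkable operators in the theory of symmetric functions}, Methods Appl. Anal. 6 (1999).
\bibitem[BHIR23]{BHIR23} F. Bergeron, J. Haglund, A. Iraci and M. Romero, \emph{The super nabla operator}, arXiv:2303.00560.
\bibitem[BHMPS21]{BHMPS21} J. Blasiak, M. Haiman, J. Morse, A. Pun and G. H. Seelinger, \emph{Dens, nests and the Loehr--Warrington conjecture}, arXiv:2112.07070.
\bibitem[BHMPS23]{BHMPS23} J. Blasiak, M. Haiman, J. Morse, A. Pun and G. H. Seelinger, \emph{A proof of the extended Delta conjecture}, Forum Math. Pi 11 (2023), e6.
\bibitem[CM18]{CM18} E. Carlsson and A. Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. 31 (2018).
\bibitem[CM20]{CM20} E. Carlsson and A. Mellit, \emph{A combinatorial formula for the nabla operator}, arXiv:2012.07773.
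\bibitem[DIIP26]{DIIP26} M. D'Adderio, G. Interdonato, A. Iraci and R. Pagaria, \emph{Leaving the Hall: explicit formulas for Negut operators}, arXiv:2608.14836.
\bibitem[DILRV23]{DILRV23} M. D'Adderio, A. Iraci, Y. Le Borgne, M. Romero and A. Vanden Wyngaerd, \emph{Tiered trees and Theta operators}, Int. Math. Res. Not. (2023).
\bibitem[DIV21]{DIV21} M. D'Adderio, A. Iraci and A. Vanden Wyngaerd, \emph{Theta operators, refined Delta conjectures, and coinvariants}, Adv. Math. 376 (2021).
\bibitem[DM22]{DM22} M. D'Adderio and A. Mellit, \emph{A proof of the compositional Delta conjecture}, Adv. Math. 402 (2022).
\bibitem[DR23]{DR23} M. D'Adderio and M. Romero, \emph{New identities for Theta operators}, Trans. Amer. Math. Soc. 376 (2023).
\bibitem[GHT99]{GHT99} A. M. Garsia, M. Haiman and G. Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. 42 (1999).
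\bibitem[GM19]{GM19} A. M. Garsia and A. Mellit, \emph{Five-term relation and Macdonald polynomials}, J. Combin. Theory Ser. A 163 (2019).
\bibitem[Hag08]{Hag08} J. Haglund, \emph{The $q,t$-Catalan numbers and the space of diagonal harmonics}, University Lecture Series 41, Amer. Math. Soc., 2008.
\bibitem[HRW18]{HRW18} J. Haglund, J. B. Remmel and A. T. Wilson, \emph{The Delta conjecture}, Trans. Amer. Math. Soc. 370 (2018).
\bibitem[HS21]{HS21} J. Haglund and E. Sergel, \emph{Schedules and the Delta conjecture}, Ann. Comb. 25 (2021).
\bibitem[Hai01]{Hai01} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).
\bibitem[Hai02]{Hai02} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002).
\bibitem[II26]{II26} G. Interdonato and A. Iraci, \emph{The Theta conjecture}, arXiv:2609.17744.
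\bibitem[IRR23]{IRR23} A. Iraci, B. Rhoades and M. Romero, \emph{A proof of the fermionic Theta coinvariant conjecture}, Discrete Math. 346 (2023).
\bibitem[IR24]{IR24} A. Iraci and M. Romero, \emph{Delta and Theta operator expansions}, Forum Math. Sigma 12 (2024).
\bibitem[KLO22]{KLO22} D. Kim, S. J. Lee and J. Oh, \emph{Toward Butler's conjecture}, arXiv:2212.09419.
\bibitem[KO24]{KO24} D. Kim and J. Oh, \emph{Extending the science fiction and the Loehr--Warrington formula}, arXiv:2409.01041.
\bibitem[LW08]{LW08} N. A. Loehr and G. S. Warrington, \emph{Nested quantum Dyck paths and $\nabla(s_\lambda)$}, Int. Math. Res. Not. (2008).
\bibitem[Mac95]{Mac95} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.
\end{thebibliography}

\end{document}
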